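# Semilinear fractional elliptic equations of higher order involving measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Dirichlet problem for $(-\Delta)^\alpha u+g(u)=\nu$ in a bounded smooth domain of $\mathbb R^N$, where $\nu$ is a bounded measure, $g$ is nondecreasing and $0<\alpha\le N/2$. For $\alpha>1$ neither the comparison principle nor Kato's inequality is available. When $2\alpha=N$ we show that Kato's inequality holds up to a quadratic remainder. For every $g$ this gives a necessary and sufficient condition for solvability, uniqueness of the solution, and the value of the reduced measure. When $2\alpha<N$ the same condition is necessary and sufficient if $g$ is subcritical on one half-line, whatever its growth on the other. This second case uses Green kernel estimates which are known for all polyharmonic operators, and for all orders in a ball. In particular we obtain higher order versions of the existence theorems of Brezis–Strauss, Bénilan–Brezis, Baras–Pierre and Vázquez.

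**Contents.** 1. Introduction. 2. Linear estimates. 3. Proof of Theorems 1.1 and 1.2. 4. Applications.

## 1 Introduction

Let $\Omega$ be a bounded smooth domain of $\mathbb R^N$, $N\ge2$, let $0<\alpha\le N/2$, and let $g:\mathbb R\to\mathbb R$ be continuous and nondecreasing with $g(0)=0$. We ask for which bounded Radon measures $\nu$ one can solve
$$
(-\Delta)^\alpha u+g(u)=\nu\quad\text{in }\Omega,\qquad u=0\quad\text{in }\Omega^c. \tag{1.1}
$$
Here $(-\Delta)^\alpha$ has symbol $|\xi|^{2\alpha}$. For integer $\alpha$ the exterior condition stands for the Dirichlet conditions $u=\dots=\partial_n^{\alpha-1}u=0$ on $\partial\Omega$. We leave aside $2\alpha>N$, where every measure has finite energy and the problem is variational.

For $\alpha=1$ the theory is classical. Brezis and Strauss [10] solved (1.1) for all $\nu\in L^1$, without any growth condition on $g$. Bénilan and Brezis [5] found the integral condition on $g$ under which all measures are allowed. Baras and Pierre [3] treated powers by means of Bessel capacities. For exponential growth in the plane, Vázquez [22] showed that large atoms are the only obstruction, and higher dimensions were studied in [4]. Brezis, Marcus and Ponce [8] introduced the reduced measure, which describes the limit of approximate solutions when (1.1) has no solution.

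Chen and Véron [11] carried the theorems of Bénilan–Brezis and Baras–Pierre over to $0<\alpha<1$. Klimsiak [19, 20] then developed the theory of reduced measures for generators of Markov semigroups, including the structure of the set of solvable data and the metric projection onto it. All these works rest on comparison and on Kato's inequality, and so they stop at $\alpha=1$. For higher orders, absorption of unrestricted growth has been handled for data of finite energy, see Brezis–Browder [7] and Bernis [6]. Such data do not include all of $L^1$ when $2\alpha\le N$.

Our aim is to treat measures in the whole range $0<\alpha\le N/2$. We write $\rho(x)=\operatorname{dist}(x,\Omega^c)$, and $\|\cdot\|$ for the norm of $L^1(\Omega)$ and of the space $\mathfrak M^b(\Omega)$ of bounded measures. Let $\mathcal H$ be the completion of $C_c^\infty(\Omega)$ for the norm $\|v\|_{\mathcal H}=\|(-\Delta)^{\alpha/2}v\|_{L^2(\mathbb R^N)}$. Let $G$ be the Green kernel of the linear variational problem in $\mathcal H$, and $\mathbb G[\mu]=\int_\Omega G(\cdot,y)\,d\mu(y)$. We use the weight
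$$
m=\rho^\alpha\ \text{ if }2\alpha<N,\qquad m=1\ \text{ if }2\alpha=N .
$$

**Definition 1.1.** A *weak solution* of (1.1) is a function $u\in L^1(\Omega)$ such that $g(u)\in L^1(\Omega,m\,dx)$ and $u=\mathbb G[\nu-g(u)]$ a.e. The measure $\nu$ is *good* if a weak solution exists.

When $2\alpha<N$, and only then, **we assume throughout** that
$$
c\,H(x,y)-C\rho^\alpha(x)\rho^\alpha(y)\le G(x,y)\le C\,H(x,y) \tag{1.2}
$$
for some $c,C>0$, where
$$
H(x,y)=|x-y|^{2\alpha-N}\min\Big\{1,\frac{\rho(x)\rho(y)}{|x-y|^2}\Big\}^{\alpha}.
$$
This allows $G$ to change sign. Estimate (1.2) holds in every bounded smooth domain if $\alpha\le1$ [12, 23] or if $\alpha$ is an integer [18, 21]. In a ball it holds for every $\alpha$, by Boggio's formula [1, 13].

Set $\gamma=2^{2\alpha-1}\pi^{N/2}\Gamma(\alpha)/\Gamma(\frac N2-\alpha+1)$. We use the fundamental solution
$$
\Phi(x)=\frac{|x|^{2\alpha-N}}{\gamma(N-2\alpha)}\ \text{ if }2\alpha<N,\qquad \Phi(x)=\frac1\gamma\log\frac{\operatorname{diam}\Omega}{|x|}\ \text{ if }2\alpha=N,
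$$
and also regard it as a function of $|x|$. Put $g_+(s)=g(s)$ and $g_-(s)=-g(-s)$ for $s\ge0$. If $2\alpha<N$, a nondecreasing function $h:[0,\infty)\to[0,\infty)$ is called *subcritical* when
$$
\int_1^\infty h(s)s^{-1-k_\alpha}ds<\infty,\qquad k_\alpha=\frac N{N-2\alpha}. \tag{1.3}
$$
Let $\mathcal A(h)$ be the set of measures $\omega\ge0$ with compact support in $\Omega$ such that $h(\Phi*\omega)\in L^1(\Omega)$. Let $\mathcal C(h)$ be its closure in $\mathfrak M^b(\Omega)$, and
$$
\mathcal G(g)=\{\nu\in\mathfrak M^b(\Omega):\ \nu_+\in\mathcal C(g_+),\ \nu_-\in\mathcal C(g_-)\}.
$$
Our first theorem describes the good measures.

**Theorem 1.1.** *(i) For every $g$, the closure in $\mathfrak M^b(\Omega)$ of the set of good measures is $\mathcal G(g)$.*

*(ii) Assume that $2\alpha=N$, or that $2\alpha<N$ and at least one of $g_+,g_-$ is subcritical. Then (1.1) has a weak solution if and only if $\nu\in\mathcal G(g)$.*

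The set $\mathcal G(g)$ always contains $L^1(\Omega)$. It is the whole of $\mathfrak M^b(\Omega)$ if both $g_+$ and $g_-$ are subcritical. For example, the clamped plate problem for $\Delta^2u+e^u=f$ is solvable for every $f\in L^1(\Omega)$, in every dimension $N\ge4$. Part (ii) covers every $g$ which vanishes on $(-\infty,0]$, the basic setting of [8].

In the critical order we obtain more. Let $T_k(s)=\max\{-k,\min\{k,s\}\}$ and $g_n=T_n\circ g$. Let $u_n$ be the unique solution of
$$
u_n=\mathbb G[\nu-g_n(u_n)]. \tag{1.4}
$$
We shall see that $\mathcal C(g_\pm)$ has a largest element $\nu_\pm^*$ below $\nu_\pm$. We set $\nu^*=\nu_+^*-\nu_-^*$.

**Theorem 1.2.** *Assume $2\alpha=N$, and let $g$ have arbitrary growth.*

*(i) For each $\nu\in\mathcal G(g)$ the weak solution $u$ is unique, and $\nu\mapsto g(u)$ is continuous from $\mathcal G(g)$ into $L^1(\Omega)$.*

*(ii) For each $\nu\in\mathfrak M^b(\Omega)$, the sequence $u_n$ converges in $L^1(\Omega)$ to the weak solution with datum $\nu^*$. This measure is the unique good measure nearest to $\nu$.*

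We claim novelty only for $\alpha>1$; for $\alpha\le1$ these statements are variants of results in [8, 20, 22]. The main new tool is the inequality
$$
\int_\Omega T_k(u)F\,dx\le k\|\nu\|+C\|F\|\big(\|\nu\|+\|F\|\big),\qquad u=\mathbb G[\nu-F], \tag{1.5}
$$
valid when $2\alpha=N$. For $N=2$ it holds with $C=0$ and is a form of Kato's inequality. The remainder does not depend on $k$, so it becomes negligible at high levels.

In the last section we extend the theorem of Vázquez to $(-\Delta)^{N/2}$ and that of Baras–Pierre to higher orders. We also show that Theorem 1.2 (ii) is false for $1<\alpha<N/2$: the approximations (1.4) with a positive Dirac mass can have only negative limits. In that range we do not prove uniqueness, and if both $g_+$ and $g_-$ fail (1.3) we prove only part (i) of Theorem 1.1.

Section 2 contains the linear tools and the necessity of the condition $\nu\in\mathcal G(g)$. Section 3 gives an a priori estimate and the proofs of the two theorems. Section 4 treats exponentials, Dirac masses and powers.

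## 2 Linear estimates

### 2.1 The Green kernel

**Lemma 2.1.** *(i) The function $G(x,y)-\Phi(x-y)$ is continuous in $\Omega\times\Omega$. It is bounded in $\Omega\times K$ for each compact $K\subset\Omega$.*

*(ii) If $2\alpha=N$, then $\mathbb G$ maps $L^\infty(\Omega)$ into $C_0(\Omega)$, and*
$$
\Big|G(x,y)-\frac1\gamma\log^+\frac{\rho(x)}{|x-y|}\Big|\le C. \tag{2.1}
$$

*(iii) The operator $\mathbb G$ is bounded from $L^1(\Omega,m\,dx)$ into $L^1(\Omega)$, and compact into $L^1_{loc}(\Omega)$.*

**Proof.** Take a radial $\zeta\in C_c^\infty(B_{1/2})$ equal to $1$ near $0$, and let $P=\zeta\Phi$. Then $(-\Delta)^\alpha P=\delta_0-\psi$, where $\psi$ is smooth and $|\psi(x)|\le C(1+|x|)^{-N-2\alpha}$. Put $P_r=r^{2\alpha-N}P(\cdot/r)$ and $\psi_r=r^{-N}\psi(\cdot/r)$. If $f$ is bounded and $v=\mathbb G[f]$, convolution of the equation with $P_r$ gives
$$
v=P_r*f+\psi_r*v\qquad\text{in }\{\rho>r/2\}. \tag{2.2}
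$$
In particular $v$ is continuous in $\Omega$. Write $P^x=P_{\rho(x)}(x-\cdot)$ and $\psi^x=\psi_{\rho(x)}(x-\cdot)$. By (2.2) and the symmetry of $\mathbb G$, we have $G(x,\cdot)=P^x+\mathbb G[\psi^x]$. Applying (2.2) again,
$$
G(x,y)=P^x(y)+\int_\Omega P^y\psi^x\,dz+\int_\Omega\psi^y\,\mathbb G[\psi^x]\,dz. \tag{2.3}
$$
The two integrals are continuous in $(x,y)$, and so is $P^x(y)-\Phi(x-y)$. This proves the continuity in (i).

Let $2\alpha=N$. Every $v\in\mathcal H$ satisfies $\|v\|_{BMO(\mathbb R^N)}\le C\|v\|_{\mathcal H}$ and vanishes on a fixed proportion of $B_{2\rho(x)}(x)$. Its mean on this ball is therefore bounded by $C\|v\|_{\mathcal H}$. The decay of $\psi$ then yields
$$
\Big|\int_\Omega\psi^xv\,dz\Big|\le C\|v\|_{\mathcal H}. \tag{2.4}
$$
Hence $\|\mathbb G[\psi^x]\|_{\mathcal H}\le C$, and the last term of (2.3) is bounded. On the support of $P^y$ we have
$$
|\psi^x(z)|\le C(\rho(x)+|z-x|)^{-N}\le C\rho(z)^{-N}\le C\rho(y)^{-N},
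$$
while $\|P^y\|=C\rho(y)^N$. So the middle term is bounded too, and (2.1) follows. The left side of (2.4) tends to $0$ with $\rho(x)$ if $v\in C^\infty_c(\Omega)$, hence by density if $v\in\mathcal H$. Together with (2.2) this completes the proof of (ii).

If $2\alpha<N$, then (1.2) gives
$$
|G(x,y)|\le CH(x,y)\le C\min\big\{\Phi(x-y),\ \rho^\alpha(y)|x-y|^{\alpha-N}\big\}. \tag{2.5}
$$
The boundedness assertions in (i) and (iii) follow from (2.1) or (2.5). Thus (2.2) extends by density to $f\in L^1(\Omega,m\,dx)$. Convolution with an integrable function is compact from $L^1$ into $L^1_{loc}$, which gives the compactness. $\square$

### 2.2 Kato's inequality in the critical order

A dyadic model of the logarithmic kernel satisfies Kato's inequality exactly. We transfer the inequality to $G$ by averaging over translates of the dyadic grid, a device borrowed from Garnett and Jones [16].

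**Proposition 2.1.** *Let $2\alpha=N$. There is $C=C(\Omega)$ such that (1.5) holds for all $k>0$, $\nu\in\mathfrak M^b(\Omega)$ and $F\in L^1(\Omega)$.*

**Proof.** Fix an integer $J$ with $2^J>\operatorname{diam}\Omega$. Translate the half-open dyadic cubes by a vector $a$ uniformly distributed in $[0,2^J)^N$, and denote the expectation by $\mathbb E$. Let $\mathcal F_a$ be the family of translated cubes $Q$ with $3Q\subset\Omega$. Set
$$
K_a(x,y)=\frac{\log2}{\gamma}\,\#\{Q\in\mathcal F_a:\ x,y\in Q\},\qquad \Lambda(x,y)=\frac1\gamma\log^+\frac{\rho(x)}{|x-y|}.
$$
The side of a cube counted in $K_a(x,y)$ lies between $|x-y|/\sqrt N$ and $\rho(x)$. Thus $K_a\le\Lambda+C$ for every $a$.

Conversely, the cube of side $\ell$ containing $x$ belongs to $\mathcal F_a$ if $\ell<\rho(x)/(2\sqrt N)$. It misses $y$ with probability at most $N|x-y|/\ell$. Summing over such dyadic $\ell\ge|x-y|$, we find $\mathbb EK_a\ge\Lambda-C$. These two bounds and (2.1) give
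$$
\mathbb E\,|K_a(x,y)-G(x,y)|\le C\qquad(x\ne y). \tag{2.6}
$$

Let $\mu=\nu-F\,dx$ and
$$
U=\int_\Omega K_a(\cdot,y)\,d\mu(y)=\frac{\log 2}\gamma\sum_{Q\in\mathcal F_a}\mu(Q)\mathbf 1_Q .
$$
The series converges absolutely a.e. Let $U_j$ be the sum over the cubes of side at least $2^{-j}$, so that $U_{-J}=0$. On each translated cube $Q$ of side $2^{-j}$, both $U_{j-1}$ and $U_j$ are constant, and $U_j-U_{j-1}$ is zero or has the sign of $\mu(Q)$. Hence
$$
\int_\Omega\big(T_k(U_j)-T_k(U_{j-1})\big)\,d\mu\ge0 .
$$
Summing in $j$ gives $\int T_k(U_j)F\,dx\le k\|\nu\|$. By dominated convergence the same holds for $U$. Therefore
$$
\int_\Omega T_k(u)F\,dx\le k\|\nu\|+\mathbb E\int_\Omega|F|\,|u-U|\,dx ,
$$
and the last term is at most $C\|F\|\,\|\mu\|$ by (2.6). $\square$

The next result will give uniqueness. Its point is that $F$ is not assumed to have finite energy.

**Proposition 2.2.** *Let $2\alpha=N$, $F\in L^1(\Omega)$ and $z=\mathbb G[F]$. If $Fz\le0$ a.e., then $z=0$.*

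**Proof.** Write $\mathcal Q(\varphi)=\int\varphi\,\mathbb G[\varphi]\,dx$. Apply (1.5) with $\nu=0$ and let $k\to\infty$. We find that if $\varphi$ and $(\varphi\,\mathbb G[\varphi])_+$ are integrable, then $\varphi\,\mathbb G[\varphi]$ is integrable and
$$
\mathcal Q(\varphi)\ge-C\|\varphi\|^2. \tag{2.7}
$$
In particular $Fz\in L^1(\Omega)$.

*Step 1.* We claim that if $f\in L^1(\Omega)$ has compact support and $f\,\mathbb G[f]\in L^1(\Omega)$, then
$$
\mathcal Q(f)\ge2\int_\Omega f\,\mathbb G[\xi]\,dx-\mathcal Q(\xi)\qquad\text{for all }\xi\in C_c^\infty(\Omega). \tag{2.8}
$$
Take an even mollifier $\eta$ with $0\le\hat\eta\le1$, and put $f_\epsilon=\eta_\epsilon*f$. Since $f_\epsilon$ and $\mathbb G[f_\epsilon]$ are bounded, all the integrals in
$$
\mathcal Q(f)=\mathcal Q(f-f_\epsilon)+2\int_\Omega f_\epsilon\,\mathbb G[f-f_\epsilon]\,dx+\mathcal Q(f_\epsilon)
$$
converge absolutely. By (2.7), the first term on the right is at least $-o(1)$ as $\epsilon\to0$.

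For the second term, write $G(x,y)=\mathcal B(x-y)+R(x,y)$, where $\mathcal B$ is the Bessel kernel of order $N$. It has a positive Fourier transform, and $\mathcal B-\Phi$ is continuous. Thus $R$ is locally bounded by Lemma 2.1, and its contribution is $O(\|f-f_\epsilon\|)$. The contribution of $\mathcal B$ is a positive multiple of
$$
\int_{\mathbb R^N}\hat{\mathcal B}\,\hat\eta_\epsilon(1-\hat\eta_\epsilon)|\hat f|^2\ \ge0 .
$$
Finally $\mathcal Q(f_\epsilon-\xi)\ge0$, so the third term is at least $2\int f_\epsilon\mathbb G[\xi]\,dx-\mathcal Q(\xi)$. Letting $\epsilon\to0$ gives (2.8).

*Step 2.* Let $\chi_j=\min\{1,(j\rho-1)_+\}$. Then $|\chi_j(x)-\chi_j(y)|\le\min\{1,4|x-y|/\rho(x)\}$. By (2.1), the kernels $(\chi_j(y)-\chi_j(x))G(x,y)$ are uniformly bounded, and they tend to $0$ pointwise. Hence $f=\chi_jF$ satisfies the assumptions of Step 1, and
$$
\mathcal Q(\chi_jF)=\int\chi_j^2Fz\,dx+\iint\chi_j(x)\big(\chi_j(y)-\chi_j(x)\big)G(x,y)F(x)F(y)\,dx\,dy\le o(1).
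$$
Letting $j\to\infty$ in (2.8), we obtain $2\int\xi z\,dx\le\mathcal Q(\xi)$. Replacing $\xi$ by $t\xi$, with $t$ small and of either sign, gives $z=0$. $\square$

### 2.3 A domination principle

Here $2\alpha<N$ and $\mathbb H[\mu]=\int_\Omega H(\cdot,y)\,d\mu(y)$. Domination up to a constant is a known feature of quasi-metric kernels, and the change of kernel used below is standard, see [15, 17]. We give a direct proof of the form we need.

**Lemma 2.2.** *Let $f\ge0$ be bounded and let $\mu\ge0$ be a bounded measure. If $\mathbb H[f]\le\mathbb H[\mu]$ a.e. on $\{f>0\}$, then*
$$
\int_\Omega fm\,dx\le C\int_\Omega m\,d\mu\qquad\text{and}\qquad\mathbb H[f]\le C\,\mathbb H[\mu]\ \text{ in }\Omega,
$$
*where $C=C(N,\alpha)$.*

**Proof.** The function $d(x,y)=m(x)m(y)/H(x,y)$ is symmetric, bounded and continuous. It is comparable to $|x-y|^{N-2\alpha}(\rho(x)+|x-y|)^{2\alpha}$. One of $|x-w|$, $|y-w|$ is always at least $|x-y|/2$, so there is $\kappa\ge1$ such that
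$$
d(x,y)\le\kappa\max\{d(x,w),d(w,y)\}. \tag{2.9}
$$
Let $D(x,r)=\{y:d(x,y)<r\}$, $\sigma=fm\,dx$ and $\tau=m\mu$. We have
$$
\frac{\mathbb H[f](x)}{m(x)}=\int_\Omega\frac{d\sigma(y)}{d(x,y)}=\int_0^\infty\sigma(D(x,r))\frac{dr}{r^2}<\infty,
$$
and a similar formula holds for $\mathbb H[\mu]$. By the hypothesis, for $\sigma$-a.e. $x$,
$$
\int_0^\infty\sigma(D(x,2\kappa r))\frac{dr}{r^2}\le2\kappa\int_0^\infty\tau(D(x,r))\frac{dr}{r^2}.
$$
So there is $r_x>0$ with $\sigma(D(x,2\kappa r_x))\le2\kappa\,\tau(D(x,r_x))$, and we may take $r_x\le2\sup d$. By Vitali's selection, there is a countable disjoint subfamily $D(x_i,r_i)$ such that each $D(x,r_x)$ meets a member with $r_i\ge r_x/2$. By (2.9), the sets $D(x_i,2\kappa r_i)$ cover $\sigma$-almost all of $\Omega$. Hence $\|\sigma\|\le2\kappa\|\tau\|$, which is the first assertion.

Fix $z\in\Omega$ and $\epsilon>0$. Put
$$
\delta(x)=\max\{d(x,z),\epsilon\},\qquad d'(x,y)=\frac{d(x,y)}{\delta(x)\delta(y)} .
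$$
Then $d'$ satisfies (2.9) with constant $\kappa^2$. To see this, consider the smallest of $d(x,w)$, $d(w,y)$, $\delta(x)$, $\delta(y)$. If it is $d(x,w)$, then $d(x,y)\le\kappa d(w,y)$ and $\delta(w)\le\kappa\delta(x)$. If it is $\delta(x)$, then $d(x,y)\le\kappa\delta(y)$ and $\delta(w)\le\kappa d(x,w)$. The other two cases are symmetric.

The covering argument now applies to $d'$, $\sigma/\delta$ and $\tau/\delta$. It gives $\int\delta^{-1}d\sigma\le2\kappa^2\int\delta^{-1}d\tau$. Letting $\epsilon\to0$, we obtain $\mathbb H[f](z)\le2\kappa^2\,\mathbb H[\mu](z)$. $\square$

### 2.4 The classes $\mathcal C(h)$

In this subsection $0<\alpha\le N/2$, and $h:[0,\infty)\to[0,\infty)$ is nondecreasing.

**Lemma 2.3.** *(i) Each $\mu\in\mathcal C(h)$ is a norm limit of compactly supported measures $0\le\omega\le\mu$ such that $h(\Phi*\omega+k)\in L^1(\Omega)$ for all $k>0$.*

*(ii) $\mathcal C(h)$ contains the nonnegative integrable functions. It is stable under passage to smaller nonnegative measures, under sums of two mutually singular measures, and under the maximum of two measures.*

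*(iii) For each $\nu\in\mathfrak M^b(\Omega)$, the measure $\nu^*$ is well defined and is the unique element of $\mathcal G(g)$ nearest to $\nu$.*

**Proof.** If $\omega\in\mathcal A(h)$ and $0\le\mu'\le\mu$, then $\omega\wedge\mu'\in\mathcal A(h)$ and $\|\mu'-\omega\wedge\mu'\|\le\|\mu-\omega\|$. This gives the stability under passage to smaller measures. For $0<\theta<1$ we have $\theta t+k\le\max\{t,k/(1-\theta)\}$, so the measures $\theta(\omega\wedge\mu)$ prove (i).

Bounded functions have bounded potentials, which gives the assertion on integrable functions. Two mutually singular elements of $\mathcal C(h)$ can be approximated as in (i) by $\omega_1,\omega_2$ with disjoint compact supports. At each point one of the $\Phi*\omega_i$ is below a fixed constant, so $\omega_1+\omega_2\in\mathcal A(h)$. The maximum of two measures is a sum of mutually singular restrictions of them. This proves (ii).

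The elements of $\mathcal C(g_\pm)$ below $\nu_\pm$ form a closed set which is stable under maxima. An increasing sequence maximizing the mass therefore converges to a largest element $\nu^*_\pm$. For $\lambda\in\mathcal G(g)$,
$$
\|\nu-\lambda\|=\sum_\pm\Big(\|\nu_\pm-\nu_\pm\wedge\lambda_\pm\|+\|(\lambda_\pm-\nu_\pm)_+\|\Big).
$$
Since $\nu_\pm\wedge\lambda_\pm\le\nu^*_\pm$, this is at least $\|\nu-\nu^*\|$, with equality only for $\lambda=\nu^*$. $\square$

By Lemma 2.3 (i) and Lemma 2.1 (i), each element of $\mathcal G(g)$ is a norm limit of signed measures $\omega$ such that
$$
g(\mathbb G[\omega]+k)\in L^1(\Omega)\qquad\text{for all }k\in\mathbb R. \tag{2.10}
$$

**Proposition 2.3.** *Let $u=\mathbb G[\nu-F]$, where $\nu\in\mathfrak M^b(\Omega)$ and $F\in L^1(\Omega,m\,dx)$. If $h(u_+)\in L^1_{loc}(\Omega)$, then $\nu_+\in\mathcal C(h)$.*

**Proof.** By Lemma 2.3 (ii), it suffices to treat the part of $\nu_+$ which is singular with respect to Lebesgue measure. Fix open sets $\Omega'\Subset\Omega''\Subset\Omega$. Let $\mu$ be the restriction of this singular part to $\Omega''$, and let $\tau$ be the restriction of $\nu_-+|F|dx$ to $\Omega''$. Then $\tau\perp\mu$. By Lemma 2.1 and (2.5),
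$$
u\ge\Phi*\mu-\Phi*\tau-C\qquad\text{a.e. in }\Omega'. \tag{2.11}
$$

Fix $\theta\in(0,1)$. Small numbers $\eta,\epsilon\in(0,1/2)$ will be chosen in terms of $\theta,N,\alpha$. By the differentiation theorem for measures and Egorov's theorem, there are $r_0>0$ and a compact Lebesgue null set $K\subset\Omega'$, with $\mu(\Omega'\setminus K)$ as small as we wish, such that
$$
B_{r_0}(x)\subset\Omega',\qquad\tau(B_r(x))\le\epsilon\,\mu(B_r(x))\qquad(x\in K,\ r\le r_0). \tag{2.12}
$$
Let $\omega$ be the restriction of $\mu$ to $K$.

Take $y$ with $0<t:=\operatorname{dist}(y,K)<r_0/4$, and let $x\in K$ be a nearest point. Put
$$
B=B_{\eta t}(y),\qquad W=\int\Phi\big(\max\{|y-z|,t\}\big)\,d\mu(z).
$$
Below, $C$ is independent of $y$, and $C_\eta$ depends only on $\eta,N,\alpha$. Let $y'\in B$. For all $z$ we have $|y'-z|\le(1+\eta)\max\{|y-z|,t\}$. For $z\in K$ we also have $|y'-z|\ge(1-\eta)\max\{|y-z|,t\}$. Hence
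$$
\inf_B\Phi*\mu\ge(1+\eta)^{-N}W-C,\qquad\sup_B\Phi*\omega\le(1-\eta)^{-N}W+C. \tag{2.13}
$$

The mean of $\Phi(\cdot-z)$ over $B$ is at most $C_\eta\Phi(\max\{|x-z|,t\})+C$, as one sees by separating the cases $|x-z|\ge4t$ and $|x-z|<4t$. By (2.12),
$$
\begin{aligned}
\frac1{|B|}\int_B\Phi*\tau\,dy'&\le C_\eta\int_t^{r_0}\tau(B_r(x))\,r^{2\alpha-N-1}dr+C\\
&\le C_\eta\,\epsilon\int\Phi\big(\max\{|x-z|,t\}\big)d\mu(z)+C\ \le\ C_\eta\,\epsilon W+C .
\end{aligned}
$$
The last step uses $\max\{|x-z|,t\}\ge\frac12\max\{|y-z|,t\}$. Thus $\Phi*\tau\le2C_\eta\epsilon W+C$ on at least half of $B$.

Choose first $\eta$ and then $\epsilon$ small. By (2.11) and (2.13), $u\ge\theta\sup_B\Phi*\omega-C$ on at least half of $B$. Consequently
$$
\int_Bh\big((\theta\,\Phi*\omega-C)_+\big)\,dy'\le2\int_Bh(u_+)\,dy' .
$$
By Besicovitch's theorem, a family of such balls with bounded overlap covers $\{0<\operatorname{dist}(\cdot,K)<r_0/4\}$. These balls lie in $\Omega'$. Since $|K|=0$ and $\Phi*\omega$ is bounded away from $K$, we get $h((\theta\,\Phi*\omega-C)_+)\in L^1(\Omega)$. Hence $\theta^2\omega\in\mathcal A(h)$. As $\theta\uparrow1$, $\Omega'\uparrow\Omega$ and $\mu(\Omega'\setminus K)\to0$, these measures converge to the singular part of $\nu_+$. $\square$

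## 3 Proof of Theorems 1.1 and 1.2

Problem (1.4) has a solution by Schauder's theorem, applied to $f\mapsto g_n(\mathbb G[\nu-f])$ on $\{f\in L^1(\Omega):|f|\le n\}$. If $u,u'$ are two solutions, then
$$
\|u-u'\|^2_{\mathcal H}=-\int_\Omega(g_n(u)-g_n(u'))(u-u')\,dx\le0,
$$
so the solution is unique. We write $F_n=g_n(u_n)$.

When $2\alpha<N$, changing $u$ into $-u$ exchanges $g_+$ and $g_-$. In Theorem 1.1 (ii) we may therefore suppose that $g_-$ is the subcritical one. We begin with an estimate which replaces the $L^1$ contraction.

**Proposition 3.1.** *Assume that $2\alpha=N$, or that $2\alpha<N$ and $g_-$ is subcritical. Then*
$$
\int_\Omega|F_n|\,m\,dx\le C,
$$
*where $C$ depends only on $\Omega$, $\alpha$, $g$ and an upper bound for $\|\nu\|$. In the second case, $\{(F_n)_-\}$ is also uniformly integrable in $L^1(\Omega)$.*

**Proof.** We first solve a problem in which the absorption acts only at high levels, and then compare its solution with $u_n$ in energy.

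*Step 1: the auxiliary problem.* For a function $w$ put $w^\sharp(x)=w(x)+T_{m(x)}(w(x))$. For $M>0$ define
$$
S(f)=g_n(w^\sharp)-g_n(T_M(w^\sharp)),\qquad\text{where } w=\mathbb G[\nu-f].
$$
Then $|S(f)|\le n$, $S(f)w\ge0$, and $S(f)=0$ where $|w|\le M/2$. For $R>0$ let
$$
p(f)=\frac{\|f\|}R\ \text{ if }2\alpha=N,\qquad p(f)=\max\Big\{\frac1R\int_\Omega f_+m\,dx,\ \|f_-\|\Big\}\ \text{ if }2\alpha<N .
$$
By Lemma 2.1 (iii) and Schauder's theorem, the map $f\mapsto S(f)/\max\{1,p(S(f))\}$ has a fixed point in $\{|f|\le n\}$. It satisfies $f=tS(f)$ with $0<t\le1$, and $p(f)\le1$. Moreover $t=1$ if $p(f)<1$. We show that $p(f)<1$ for suitable $R$ and $M$ independent of $n$.

If $2\alpha=N$, take $R=\|\nu\|+1$. Proposition 2.1 with $k=M/2$ gives
$$
\|f\|\le\|\nu\|+CR^2/M,
$$
which is less than $R$ for large $M$.

If $2\alpha<N$, then by (1.2), on $\{f>0\}$,
$$
\frac M2<w\le C\,\mathbb H[|\nu|+f_-]-c\,\mathbb H[f_+]+CR .
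$$
For $M\ge2CR$ we can apply Lemma 2.2 to $f_+$. With (2.5) it gives
$$
\int_\Omega f_+m\,dx\le C_1(\|\nu\|+1),\qquad |w|\le C_1\,\Phi*(|\nu|+f_-),
$$
where $C_1$ is independent of $R,M,n$. Fix $R>C_1(\|\nu\|+1)$. The Marcinkiewicz estimate for Riesz potentials gives $|\{|w|>s\}|\le Cs^{-k_\alpha}$, with $C$ independent of $M$ and $n$. Summing over the sets $\{2^j\lambda<|w|\le2^{j+1}\lambda\}$, we get
$$
\int_{\{|w|>\lambda\}}g_-(3|w|)\,dx\le C\int_\lambda^\infty g_-(s)s^{-1-k_\alpha}ds. \tag{3.1}
$$
Since $f_-\le g_-(2|w|)\mathbf 1_{\{|w|>M/2\}}$, it follows that $\|f_-\|<1$ for large $M$.

In both cases $f=S(f)$. Put $\tilde F=g_n(w^\sharp)$ and $b=\tilde F-f$. Then $|b|\le g_+(M)+g_-(M)$, and $\int|\tilde F|m\,dx\le C$ uniformly in $n$.

*Step 2: the energy estimate.* The function $v=u_n-w=\mathbb G[\tilde F-b-F_n]$ belongs to $\mathcal H$, and
$$
\|v\|_{\mathcal H}^2+\int_\Omega(F_n-\tilde F)v\,dx=-\int_\Omega bv\,dx\le\frac12\|v\|^2_{\mathcal H}+C .
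$$
Here $F_n-\tilde F=g_n(w+v)-g_n(w+T_m(w))$. Where $|v|\ge m$, monotonicity gives $(F_n-\tilde F)v\ge0$. Where $|v|<m$, either $|w|\ge m$ and $u_n$ lies between $0$ and $w^\sharp$, or $|u_n|\le2m$. So
$$
|F_n|\le|\tilde F|+C\qquad\text{on }\{|v|<m\}, \tag{3.2}
$$
and on this set $|F_n-\tilde F||v|\le(2|\tilde F|+C)m$. We conclude that
$$
\int_\Omega|F_n-\tilde F|\,|v|\,dx\le C. \tag{3.3}
$$
The bound on $\int|F_n|m\,dx$ follows from (3.2) on $\{|v|<m\}$ and from (3.3) on its complement.

Finally let $2\alpha<N$ and $k>0$. Distinguishing the sets $\{|v|\le k\}$ and $\{|v|>k\}$, we find
$$
(F_n)_-\le g_-(2|w|+k)+k^{-1}|F_n-\tilde F|\,|v| .
$$
For fixed $k$, the first term is uniformly integrable by (3.1). The second has integral at most $C/k$. This proves the last assertion. $\square$

By Proposition 3.1, Lemma 2.1 (iii) and Fatou's lemma, every subsequence has a further subsequence along which
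$$
u_n\to u\ \text{ in }L^1_{loc}(\Omega)\text{ and a.e.},\qquad F_n\to g(u)\ \text{ a.e.},\qquad g(u)\in L^1(\Omega,m\,dx). \tag{3.4}
$$

**Proof of Theorem 1.2.** *Uniqueness.* If $u$ and $u'$ are weak solutions, apply Proposition 2.2 to $F=g(u')-g(u)$ and $z=u-u'$.

*Convergence.* Let $\nu\in\mathfrak M^b(\Omega)$, and consider a subsequence as in (3.4). By (2.1) the $u_n$ are bounded in $L^2(\Omega)$, so they converge in $L^1(\Omega)$. We claim that
$$
\limsup_{n\to\infty}\|F_n-g(u)\|\le\|\nu-\nu^*\|. \tag{3.5}
$$
Let $\omega$ satisfy (2.10), and let $k>0$. Put
$$
z=\mathbb G[\omega],\qquad \Theta_n=k^{-1}T_k(u_n-z),\qquad E_n=\{|u_n-z|\ge k\}.
$$
Since $u_n-z=\mathbb G[\nu-\omega-F_n]$, Propositions 2.1 and 3.1 give
$$
\int_\Omega\Theta_nF_n\,dx\le\|\nu-\omega\|+\frac Ck .
$$
The function $\Theta_n(F_n-g_n(z))$ is nonnegative, and equals $|F_n-g_n(z)|$ on $E_n$. Hence
$$
\int_{E_n}|F_n-g(u)|\,dx\le\|\nu-\omega\|+\frac Ck+\int_\Omega|\Theta_n|\big(2|g(z)|+|g(u)|\big)dx .
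$$
Outside $E_n$ we have $|F_n|\le|g(z+k)|+|g(z-k)|$. So $\int_{\Omega\setminus E_n}|F_n-g(u)|\,dx\to0$ by dominated convergence. Let $n\to\infty$, then $k\to\infty$, and then $\omega\to\nu^*$. This proves (3.5).

Along a further subsequence, $F_n-g(u)$ converges weakly-$*$ in $C_0(\Omega)'$ to a measure $\sigma$, and $\|\sigma\|\le\|\nu-\nu^*\|$. For $\xi\in C_c^\infty(\Omega)$ we have $\mathbb G[\xi]\in C_0(\Omega)$. We may therefore pass to the limit in
$$
\int_\Omega u_n\xi\,dx=\int_\Omega\mathbb G[\xi]\,d\nu-\int_\Omega F_n\,\mathbb G[\xi]\,dx .
$$
Thus $u$ is a weak solution with datum $\nu-\sigma$. Proposition 2.3, applied to $u$ and $-u$, shows that $\nu-\sigma\in\mathcal G(g)$. By Lemma 2.3 (iii), $\nu-\sigma=\nu^*$. By uniqueness the whole sequence converges.

If $\nu\in\mathcal G(g)$, then $\nu^*=\nu$, so $\nu$ is good. With Proposition 2.3, the good measures are exactly those of $\mathcal G(g)$, and (ii) follows.

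*Continuity.* Let $\nu_j\to\nu$ in $\mathcal G(g)$, with solutions $u^j$. By Proposition 3.1 and Fatou's lemma, $\|g(u^j)\|$ is bounded. The proof of (3.5) applies with $u^j$, $g$, $\nu_j$ in place of $u_n$, $g_n$, $\nu$. Along a subsequence it gives $u^j\to u$ and $g(u^j)\to g(u)$ in $L^1(\Omega)$. The limit is the unique solution with datum $\nu$, so the whole sequence converges. $\square$

**Proof of Theorem 1.1.** (i) The set $\mathcal G(g)$ is closed, and it contains the good measures by Proposition 2.3. It remains to approximate by good measures any $\omega$ satisfying (2.10).

Let $z=\mathbb G[\omega]$ and $j>0$. By Schauder's theorem there is $v_n$ with
$$
v_n=-\mathbb G[D_n+T_j(g(z))],\qquad D_n=g_n(z+v_n)-g_n(z).
$$
Since $D_nv_n\ge0$, the energy identity bounds $\|v_n\|_{\mathcal H}$ and $\int D_nv_n\,dx$ uniformly in $n$. For each $k>0$,
$$
|D_n|\le g(z+k)-g(z-k)+k^{-1}D_nv_n .
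$$
So the $D_n$ are uniformly integrable; this is the classical argument for data of finite energy [7]. Along a subsequence $v_n\to v$ in $L^2(\Omega)$ and a.e. By Vitali's convergence theorem, $z+v$ is a weak solution with datum $\omega+g(z)-T_j(g(z))$. These data tend to $\omega$ as $j\to\infty$.

(ii) The case $2\alpha=N$ was settled above. Let $2\alpha<N$, let $g_-$ be subcritical, and let $\nu\in\mathcal G(g)$.

Given $\epsilon>0$, choose $\omega\le\nu_+$ as in Lemma 2.3 (i), with $h=g_+$ and $\|\nu_+-\omega\|<\epsilon$. By Proposition 3.1 there is $j$ such that the measures
$$
\mu_n=\nu_+-\omega+((F_n)_--j)_+\,dx
$$
satisfy $\|\mu_n\|<2\epsilon$ for all $n$. Write
$$
u_n=\mathbb G[\omega]+\mathbb G[\mu_n]+\mathbb G[T_j((F_n)_-)]-\mathbb G[\nu_-]-\mathbb G[(F_n)_+].
$$
By (1.2), Lemma 2.1 (i) and Proposition 3.1, there is $k>0$, independent of $n$, such that
$$
u_n\le\Phi*\omega+k+C\,\mathbb H[\mu_n]-c\,\mathbb H[(F_n)_+],
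$$
where $c$ and $C$ are the constants of (1.2).

Let $E_n=\{u_n>\Phi*\omega+k\}$. On this set $F_n\ge0$ and $c\,\mathbb H[F_n\mathbf 1_{E_n}]\le C\,\mathbb H[\mu_n]$. Lemma 2.2 yields
$$
\int_{E_n}F_n\,m\,dx\le C'\epsilon,
$$
with $C'$ independent of $\epsilon$ and $n$. Outside $E_n$ we have $(F_n)_+\le g_+(\Phi*\omega+k)$, which is a fixed integrable function.

Hence $\{(F_n)_+m\}$ is uniformly integrable, and so is $\{(F_n)_-m\}$ by Proposition 3.1. By (3.4) and Vitali's convergence theorem, $F_n\to g(u)$ in $L^1(\Omega,m\,dx)$. Lemma 2.1 (iii) then shows that $u$ is a weak solution. $\square$

## 4 Applications

### 4.1 The exponential case

Following Vázquez [22], define the exponential orders of growth
$$
a_\pm=\inf\Big\{a>0:\int_0^\infty g_\pm(s)e^{-as}ds<\infty\Big\}.
$$

**Theorem 4.1.** *(i) Let $2\alpha=N$ and $a_\pm<\infty$. Then (1.1) has a weak solution, necessarily unique, if and only if*
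$$
a_\pm\,\nu_\pm(\{x\})\le N\gamma\qquad\text{for all }x\in\Omega .
$$
*For general $\nu$, the measure $\nu^*$ is obtained by reducing to this threshold the atoms which exceed it.*

*(ii) Let $2\alpha<N$, $0<a_+<\infty$, and let $g_-$ be subcritical. Then $\nu$ is good if*
$$
a_+\limsup_{r\to0}\frac{\nu_+(B_r(x))}{r^{N-2\alpha}}\le2\alpha\gamma\qquad\text{for }\nu_+\text{-a.e. }x. \tag{4.1}
$$

For $N=2$ the constant in (i) is the classical $4\pi$. For the bilaplacian in $\mathbb R^4$ it is $32\pi^2$.

**Proof.** When $2\alpha=N$, (4.1) is the condition on the atoms of $\nu_+$. We first show, in both cases, that (4.1) implies $\nu_+\in\mathcal C(g_+)$. This is an exponential estimate of the type used in [4, 9].

Put $d=N-2\alpha$ and fix $\theta\in(0,1)$. By Egorov's theorem, we can find a compact set $K\subset\Omega$ carrying nearly all of $\nu_+$, and numbers $a>a_+$, $A>0$, $r_0>0$, such that $\omega=\theta\nu_+|_K$ satisfies
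$$
\omega(B_r(y))\le Ar^d\quad(y\in K,\ r\le2r_0),\qquad\lambda:=aA/\gamma<2\alpha .
$$
Let $x\in\Omega$ and $\delta=\operatorname{dist}(x,K)$. Then $\omega(B_r(x))$ vanishes for $r\le\delta$, and is at most $A(r+\delta)^d$ for $\delta<r\le r_0$. Therefore
$$
\Psi(t):=\frac a\gamma\int_t^{r_0}\omega(B_r(x))\frac{dr}{r^{d+1}}\le\lambda\log\frac{r_0}t+C .
$$
Since $a\,\Phi*\omega(x)\le\Psi(0)+C$ and $e^{\Psi(0)}=1+\int_0^{r_0}|\Psi'|e^\Psi dt$, we get
$$
e^{a\,\Phi*\omega(x)}\le C+C\int_0^{r_0}\omega(B_t(x))\,t^{-d-1-\lambda}dt .
$$
The integral of the right side over $\Omega$ is at most $C+C\int_0^{r_0}t^{2\alpha-1-\lambda}dt<\infty$. By monotonicity $g_+(s)\le Ce^{as}$, so $\omega\in\mathcal A(g_+)$. Hence $\nu_+\in\mathcal C(g_+)$.

If $g_-$ is subcritical, the Marcinkiewicz estimate shows that $\mathcal C(g_-)$ contains all nonnegative bounded measures. Thus (ii) follows from Theorem 1.1.

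Now let $2\alpha=N$, and suppose that $\omega\in\mathcal A(g_+)$ has an atom of mass $q>0$. Then $g_+(q\Phi)$ is integrable near the origin. This means $\int_0^\infty g_+(s)e^{-N\gamma s/q}ds<\infty$, so $a_+q\le N\gamma$. The bound passes to norm limits, and therefore characterizes $\mathcal C(g_+)$. The same holds for $g_-$, and Theorems 1.1 and 1.2 give (i). $\square$

### 4.2 The case of a Dirac mass

Assume $0\in\Omega$ and $2\alpha=N$. Apply Theorem 4.1 with $g(s)=e^{Ns}-1$ and $\nu=q\delta_0-dx$. It shows that
$$
(-\Delta)^{N/2}u+e^{Nu}=q\,\delta_0\quad\text{in }\Omega,\qquad u=0\quad\text{in }\Omega^c \tag{4.2}
$$
is solvable exactly when $q\le\gamma$. The metric $e^{2u}|dx|^2$ then has constant negative $Q$-curvature in $\Omega\setminus\{0\}$. At the threshold it has a cusp.

**Theorem 4.2.** *For $q=\gamma$, the solution of (4.2) satisfies*
$$
u(x)=\log\frac1{|x|}-\frac2N\log\log\frac1{|x|}+O(1)\qquad\text{as }x\to0 .
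$$
*In particular $e^{2u}|dx|^2$ is complete at the origin and has finite volume.*

**Proof.** Fix $B_R\Subset\Omega$. Put $F=e^{Nu}\in L^1(\Omega)$ and
$$
\varphi(r)=\frac1\gamma\int_{B_R}\log\frac R{\max\{r,|y|\}}\,F(y)\,dy\ge0 .
$$
By Lemma 2.1, for $|x|<R/2$,
$$
u(x)=\log\frac1{|x|}-\varphi(|x|)-\frac1\gamma\int_{B_R}\log\frac{\max\{|x|,|y|\}}{|x-y|}\,F(y)\,dy+O(1).
$$
The last kernel is at least $-\log2$, so $F(x)\le C|x|^{-N}$. It is at most $\log3$ when $|x-y|\ge|x|/2$. Using the bound on $F$ in $B_{|x|/2}(x)$, we see that the last integral is bounded. Hence
$$
u(x)=\log\frac1{|x|}-\varphi(|x|)+O(1). \tag{4.3}
$$

Regard $\varphi$ and $V=\int_{B_r}F\,dy$ as functions of $t=\log(R/r)$. For large $t$,
$$
\varphi'=V/\gamma,\qquad -V'\asymp e^{-N\varphi},
$$
where $\asymp$ denotes two-sided bounds by positive constants. We have $V\to0$, and $e^{-N\varphi}\to0$ because it is decreasing and integrable. Integrating $-(e^{-N\varphi})'\asymp-(V^2)'$ from $t$ to $\infty$ gives $e^{-N\varphi}\asymp V^2$. Thus $-V'\asymp V^2$, so $V\asymp1/t$ and $\varphi=\frac2N\log t+O(1)$. With (4.3) this proves the expansion. Completeness follows because $2/N\le1$. $\square$

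For $\alpha\le1$, the approximations (1.4) with a supercritical power absorb a Dirac mass exactly and tend to zero. For $1<\alpha<N/2$ they absorb more mass than is present.

**Proposition 4.1.** *Let $\Omega=B_1$, $1<\alpha<N/2$, $g(s)=s_+^k$ with $k>k_\alpha$, and $\nu=\delta_0$. Then every limit of $u_n$ in the sense of (3.4) has the form $-c\,G(\cdot,0)$ with $c>0$.*

**Proof.** In a ball $G>0$, so $0\le F_n\le G(\cdot,0)^k$. By Proposition 3.1 and dominated convergence away from the origin, a subsequence of $F_n$ converges narrowly to $u_+^k\,dx+\sigma\delta_0$, for some $\sigma\ge0$. Then $u$ is a weak solution with datum $(1-\sigma)\delta_0$. The measures in $\mathcal C(g_+)$ have no atoms, so $\sigma\ge1$ by Proposition 2.3. Thus $u\le0$, $u=(1-\sigma)G(\cdot,0)$, and $\|F_n\|\to\sigma$.

Suppose that $\sigma=1$. Since $\alpha>1$, the function $\Phi$ is strictly superharmonic. So the mean of $\Phi(x-\cdot)$ on $\{|y|=s\}$ equals $\Phi(x)\beta(s/|x|)$, where $\beta$ is strictly decreasing and $\beta(0)=1$.

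Choose $a$ and $A$ with $|B_a|=1/2$ and $|B_A|=2$, and let $r_n=n^{-1/N}$. The function $F_n$ is radial, by uniqueness for (1.4). Its mass in $B_{ar_n}$ is at most $1/2$. For $|x|\le Ar_n$ and large $n$, it follows that
$$
\Phi*F_n(x)\le\Phi(x)\Big(\|F_n\|-\big(1-\beta(a/A)\big)\big(\|F_n\|-\tfrac12\big)\Big)\le(1-c_1)\Phi(x),
$$
with $c_1>0$. By Lemma 2.1 (i), for large $n$,
$$
u_n\ge c_1\Phi-C\ge c_2n^{1/k_\alpha}-C\ge n^{1/k}\qquad\text{in }B_{Ar_n}.
$$
So $F_n=n$ in this ball, and $\|F_n\|\ge2$. This contradicts $\sigma=1$. $\square$

### 4.3 The power case

Let $k>1$ and $k'=k/(k-1)$, and let $C_{2\alpha,k'}$ be the Bessel capacity in $\mathbb R^N$, see [2].

**Theorem 4.3.** *Let $2\alpha<N$. Assume that $g(s)=s^k$ for $s\ge0$ and that $g_-$ is subcritical. Then (1.1) has a weak solution if and only if, for compact sets $K\subset\Omega$,*
$$
C_{2\alpha,k'}(K)=0\ \Longrightarrow\ \nu_+(K)=0. \tag{4.4}
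$$

**Proof.** We use the following theorem of Feyel and de la Pradelle [14], see also [3]. A nonnegative bounded measure vanishes on the compact sets of zero $C_{2\alpha,k'}$ capacity if and only if it is the limit of an increasing sequence of compactly supported nonnegative measures whose Bessel potentials of order $2\alpha$ belong to $L^k(\mathbb R^N)$.

The Bessel kernel is comparable to $\Phi$ on bounded sets and decays exponentially. So the approximating measures are exactly the elements of $\mathcal A(g_+)$. Increasing convergence implies norm convergence, and (4.4) is preserved by norm limits. Hence (4.4) is equivalent to $\nu_+\in\mathcal C(g_+)$. There is no condition on $\nu_-$, because $g_-$ is subcritical. Theorem 1.1 (ii) concludes the proof. $\square$

**Remark 4.1.** If $\alpha\le1$ and $\nu\ge0$, solutions are nonnegative and $g_-$ plays no role. Theorem 4.3 then reduces to the capacitary criteria of [3, 11]. For the odd power $g(s)=|s|^{k-1}s$ and a signed measure, Theorem 1.1 (i) shows that (4.4) with $|\nu|$ in place of $\nu_+$ is necessary for every $\alpha<N/2$. For $\alpha<1$, this is the question raised at the end of [11].
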